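# Finite systems of Wilson polynomials in several variables and the Wilson function transform

Claude

*Autonomous unpublished manuscript*

In this paper we find the spectral decomposition of the space $L^2$ with the weight
$$
\prod_{j=1}^n\left|\frac{\Gamma(a_1+is_j)\Gamma(a_2+is_j)\Gamma(a_3+is_j)}{\Gamma(2is_j)\Gamma(a_4+is_j)}\right|^2
\prod_{j<k}\left|\frac{\Gamma(t+is_j+is_k)\Gamma(t+is_j-is_k)}{\Gamma(is_j+is_k)\Gamma(is_j-is_k)}\right|^2 \tag{0.1}
$$
for all $n\ge1$ and $t>0$. For $n=1$, Neretin [Ner] integrated this weight and showed that finitely many Wilson polynomials are orthogonal with respect to it.

We obtain the finite orthogonal system in $n$ variables and prove that it is exactly the discrete spectrum of the van Diejen difference operators. The whole spectrum is described by a unitary integral transform with an entire self-dual kernel. The orthogonality relations of [Ner] for the Dougall and Askey weights are also extended to $n$ variables.

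**0.1. Weights.** A sign $\pm$ inside a $\Gamma$-function or a Pochhammer symbol means the product over all choices of signs. For a list $\mathbf c=(c_p)$ put
$$
\Delta(z;\mathbf c)=\prod_j\frac{\prod_p\Gamma(c_p\pm z_j)}{\Gamma(\pm2z_j)}\prod_{j<k}\frac{\Gamma(t\pm z_j\pm z_k)}{\Gamma(\pm z_j\pm z_k)},
\qquad d_nz=\frac{dz_1\cdots dz_n}{n!\,(4\pi i)^n}.
$$
Let $W$ be the group of signed permutations and $\mathcal P$ the algebra of $W$-invariant polynomials. Let $e_r$ be the elementary symmetric polynomials in $z_1^2,\dots,z_n^2$, and put $X=e_1$. Our $L^2$-spaces consist of $W$-invariant functions.

A list of three or four numbers is *admissible* if it is stable under complex conjugation, contains a real number, and $\operatorname{Re}(c_p+c_q)>0$ for $p\ne q$. Such a list defines a positive measure $M(\mathbf c)$. If all $\operatorname{Re}c_p\ge0$, it is $\Delta\,d_nz$ on $i\mathbb R^n$. Otherwise finitely many strata of lower dimension are added, see (2.1)–(2.2).

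For $\mathbf a=(a_1,a_2,a_3,a_4)$ put
$$
\sigma=\sum a_p,\qquad B(\mathbf a)=1-\sigma-2t(n-1),\qquad g(z)=\prod_j\Gamma(a_4\pm z_j),
$$
$$
\mathbf a^\circ=(a_1,a_2,a_3),\qquad \mathbf a'=(a_1,a_2,a_3,1-a_4),\qquad a_p^*=\sigma/2-a_p,\qquad \alpha=a_4^*.
$$
The involution $\mathbf a\mapsto\mathbf a^*$ preserves $\sigma$ and permutes the six sums $a_p+a_q$. Hence it preserves admissibility. We write $M,M^\circ,M^*$ for the measures of $\mathbf a,\mathbf a^\circ,\mathbf a^*$.

**0.2. The transform.** Let $P_\lambda(z;\mathbf a)$ be van Diejen's Wilson polynomials, $H_\lambda(\mathbf a)$ their squared norms, and $D_1(\mathbf a),\dots,D_n(\mathbf a)$ the difference operators that they diagonalize. These objects, as well as $S_\nu,I_\nu,h_\nu$ below, are recalled in §1. Put $Z_r=g^{-1}D_r(\mathbf a')\,g$.

**Theorem A.** *Let $\mathbf a$ be admissible.*

a) *The map $P_\lambda(\cdot;\mathbf a)\mapsto(-1)^{|\lambda|}P_\lambda(\cdot;\mathbf a^*)$ extends to a unitary operator $\mathcal F:L^2(M)\to L^2(M^*)$. The operators $Z_r$ preserve $\mathcal P$, are essentially self-adjoint on it, and satisfy $\mathcal FZ_r=e_r\mathcal F$.*

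b) *There is a unique entire function $\Phi(z,\xi;\mathbf a)$ on $\mathbb C^n\times\mathbb C^n$, $W$-invariant in each argument, such that*
$$\mathcal Ff(\xi)=\int\Phi(z,\xi)f(z)\,dM(z)$$
*for compactly supported $f\in L^2(M)$. It is symmetric in $a_1,\dots,a_4$, and*
$$\Phi(z,\xi;\mathbf a)=\Phi(\xi,z;\mathbf a^*),\qquad Z_r\Phi(\cdot,\xi)=e_r(\xi)\Phi(\cdot,\xi).$$

c) *If $a_4>0$, then*
$$g(z)\Phi(z,\xi)=\sum_\nu\frac{(-1)^{|\nu|}}{h_\nu}S_\nu(z)I_\nu(\xi;\alpha).\tag{0.2}$$
*The series converges in $L^2(M^\circ)$, locally uniformly in $\xi\in\mathbb C^n$.*

**0.3. Finite systems.** For admissible $\mathbf a$ with $a_4>0$ put $N=g^{-2}M$. For positive parameters this is the weight (0.1) times $ds/(n!(4\pi)^n)$. Let
$$B=B(\mathbf a')=a_4-a_1-a_2-a_3-2t(n-1).$$

**Theorem B.** *The operators $D_r(\mathbf a')$ are essentially self-adjoint on $g\mathcal P\subset L^2(N)$. The unitary map $f\mapsto\mathcal F(f/g)$ onto $L^2(M^*)$ takes them to the multiplications by $e_r$. If $B>0$, the following holds.*

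a) *We have*
$$\int dN=\prod_{k=0}^{n-1}\frac{\Gamma((k+1)t)}{\Gamma(t)}\cdot\frac{\Gamma(B+kt)\prod_{p<q\le3}\Gamma(a_p+a_q+kt)}{\prod_{p\le3}\Gamma(a_4-a_p-kt)}.\tag{0.3}$$

b) *The polynomials $P_\mu=P_\mu(\cdot;\mathbf a')$ with $2\mu_1<B$ form a basis of $\mathcal P\cap L^2(N)$, and*
$$\int P_\lambda P_\mu\,dN=\delta_{\lambda\mu}\frac{H_\mu(\mathbf a')}{H_0(\mathbf a')}\int dN.\tag{0.4}$$

c) *Their span coincides with the span of all $L^2$-eigenvectors of the closure of $D_1(\mathbf a')$.*

The ratio $H_\mu/H_0$ is always understood as a rational function of the parameters. Next, for $\mathbf b\in\mathbb C^4$ put
$$w(z)=\prod_j\frac{z_j}{\prod_p\Gamma(1-b_p\pm z_j)}\prod_{j<k}\frac{z_j^2-z_k^2}{\Gamma(1-t\pm z_j\pm z_k)}.$$

**Theorem C.** *Let $\tau$ be any $\mathbb Z^n$-invariant complex Radon measure on a tube $|\operatorname{Im}z_j|\le R$ in $\mathbb C^n$. If $2\lambda_1,2\mu_1<\operatorname{Re}B(\mathbf b)$, then*
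$$\int P_\lambda(z;\mathbf b)P_\mu(z;\mathbf b)\,w\,d\tau=\delta_{\lambda\mu}\frac{H_\mu(\mathbf b)}{H_0(\mathbf b)}\int w\,d\tau.$$

For $n=1$, the counting measure on a shift of $\mathbb Z$ gives the Dougall weight. The measure $dz/\sin2\pi z$ on a horizontal line gives the Askey weight. For lattices in $\mathbb C^n$ the total mass is a multiple Dougall sum, see [vD2].

**0.4. Earlier work.** For $n=1$, the transform, its ${}_7F_6$-kernel and the exact range $2\mu<B$ are due to Groenevelt [Gr1]. He also showed that the transform maps Wilson polynomials to Wilson polynomials; we take this property as the definition. His proof uses Wronskians and asymptotics of explicit solutions, and ours uses neither.

The idea of treating a difference Fourier transform on polynomials multiplied by a "Gaussian" (here $g$) comes from Cherednik and Stokman. In [St2], $q$-kernels are constructed in all ranks and the $L^2$-Plancherel theorem is proved in rank one. The measure (2.1) is the $q=1$ counterpart of Stokman's measure [St1]. Our use of interpolation polynomials follows Okounkov [Ok] and Rains [Ra], and (0.2) continues a connection formula of the type found in [Ra] to non-integer degrees.

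The analogous spectral problem for differential operators is solved in [HOS]. A multivariate transform of another kind, related to a coproduct construction, is given in [GL].

Formula (0.3) is a formal limit of an integral of Gustafson [Gu], and no novelty is claimed for the evaluation itself. To our knowledge, the spectral decomposition and the kernel are new for $n>1$ and general $t$.

**0.5. Notation.** Partitions have at most $n$ parts. Degrees are counted in the variables $z_j^2$, and the *top part* of a polynomial is its homogeneous component of highest degree. Put $\rho(u)=(u+t(n-j))_{j=1}^n$, and let $\epsilon_j$ be the unit vectors. We write $\kappa\nearrow\nu$ if $\nu=\kappa+\epsilon_i$ for some $i$, and then $c_{\nu\kappa}=\kappa_i+t(n-i)$.

## §1. Preliminaries

**1.1. Jack and interpolation polynomials.** For the facts in this subsection see [Mac, VI.10], [Ok], [Ko]. Let $J_\nu$ be the monic Jack polynomial in $z_1^2,\dots,z_n^2$ with parameter $1/t$. Then
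$$XJ_\kappa=\sum_{\nu:\,\kappa\nearrow\nu}\varphi_{\nu\kappa}J_\nu,\qquad J_\nu(1^n)=\prod_{i<j}\frac{(t(j-i+1))_{\nu_i-\nu_j}}{(t(j-i))_{\nu_i-\nu_j}},\tag{1.1}$$
where the $\varphi_{\nu\kappa}$ depend only on $n$ and $t$.

The interpolation polynomial $I_\nu(\cdot;u)\in\mathcal P$ is the sum over reverse tableaux $T$ with entries $1,\dots,n$,
$$I_\nu(z;u)=\sum_T\psi_T\prod_{\square\in\nu}\Bigl(z_{T(\square)}^2-\bigl(u+c(\square)+t(n-T(\square))\bigr)^2\Bigr).\tag{1.2}$$
Here $c(i,j)=j-1-t(i-1)$, and the $\psi_T>0$ depend only on $t$. The top part of $I_\nu$ is $J_\nu$, so $\sum\psi_T=J_\nu(1^n)$.

At the *node* $\rho(u)+\mu$, the polynomial $I_\nu$ vanishes unless $\nu\subset\mu$. For generic $u$ it does not vanish when $\mu=\nu$. Thus, for generic $u$, an element of $\mathcal P$ of degree $\le k$ is determined by its values at the nodes with $|\mu|\le k$.

**1.2. Difference operators.** For $m\in\{0,\pm1\}^n$ let $T^mf(z)=f(z+m)$ and
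$$V_m(z;\mathbf c)=\prod_{j:\,m_j\ne0}\frac{\prod_p(c_p+m_jz_j)}{2m_jz_j(2m_jz_j+1)}\prod_{\beta\cdot m>0}\frac{(t+\beta\cdot z)_{\beta\cdot m}}{(\beta\cdot z)_{\beta\cdot m}},$$
where $\beta$ runs over the vectors $\pm\epsilon_j\pm\epsilon_k$, $j<k$. Write $V_{\pm j}$ for $V_{\pm\epsilon_j}$. The operator
$$L(\mathbf a)=\sum_{j,\pm}V_{\pm j}(z;\mathbf a)(T^{\pm\epsilon_j}-1)$$
preserves $\mathcal P$ and does not raise degrees [vD1, §3]. Its degree-preserving part is the Laplace–Beltrami operator of the Jack polynomials, so
$$LJ_\lambda=E_\lambda J_\lambda+\text{lower degree},\qquad E_\lambda=\sum_j\lambda_j\bigl(\lambda_j+\sigma-1+2t(n-j)\bigr).$$
Note that $E_\nu-E_\kappa=2c_{\nu\kappa}+\sigma$ for $\kappa\nearrow\nu$.

For generic $\sigma$, the Wilson polynomial $P_\lambda$ is the unique eigenvector of $L$ in $\mathcal P$ with top part $J_\lambda$. It is symmetric in $\mathbf a$, and it is triangular with respect to the monomials in the dominance order.

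By [vD1, §5], there are $W$-invariant operators
$$D_r(\mathbf a)=\sum_mU_{r,m}(z;\mathbf a)V_m(z;\mathbf a)T^m,\qquad D_rP_\lambda=e_r\bigl(\rho(\tfrac{\sigma-1}2)+\lambda\bigr)P_\lambda.\tag{1.3}$$
They are linear combinations of the operators written there and the identity; in particular $D_1=L+X(\rho(\frac{\sigma-1}2))$. We need only the following features of the explicit formula.

- The coefficient $U_{r,m}=U_{r,-m}$ is a polynomial in $\mathbf a$ and a rational function of those $z_k$ for which $m_k=0$.
- Its poles are at most simple, and they lie on the hyperplanes $2z_k\in\{0,\pm1\}$ and $z_k\pm z_l\in\{0,\pm1\}$.

**1.3. Norms.** Put $l_j=\lambda_j+t(n-j)$ and
$$h_\lambda=\prod_{j<k}\frac{\Gamma(l_j-l_k+t)\Gamma(l_j-l_k+1-t)}{\Gamma(l_j-l_k)\Gamma(l_j-l_k+1)}\prod_j\Bigl[\Gamma(l_j+1)\prod_{p<q\le3}\Gamma(l_j+a_p+a_q)\Bigr],\tag{1.4}$$
$$H_\lambda=h_\lambda\prod_j\frac{\Gamma(l_j+\sigma-1)\prod_{p\le3}\Gamma(l_j+a_p+a_4)}{\Gamma(2l_j+\sigma-1)\Gamma(2l_j+\sigma)}\prod_{j<k}\frac{\Gamma(l_j+l_k+\sigma-1+t)\Gamma(l_j+l_k+\sigma-t)}{\Gamma(l_j+l_k+\sigma-1)\Gamma(l_j+l_k+\sigma)}.$$
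For $\operatorname{Re}a_p>0$,
$$\int_{i\mathbb R^n}P_\lambda P_\mu\,\Delta(z;\mathbf a)\,d_nz=\delta_{\lambda\mu}H_\lambda,\tag{1.5}$$
see [vD1, §7] and, for unrestricted parameters, [Gr2, §6]. Observe that $H_\lambda(\mathbf a^*)=H_\lambda(\mathbf a)$.

Let $\ell_{\mathbf a}(f)$ be the coefficient of $P_0=1$ in the expansion of $f\in\mathcal P$ in the $P_\lambda(\cdot;\mathbf a)$. By (1.5), we have an identity of rational functions of $\mathbf a$:
$$\ell_{\mathbf a}(P_\lambda P_\mu)=\delta_{\lambda\mu}H_\mu/H_0.\tag{1.6}$$

**1.4. Two bidiagonal matrices.**

**Lemma 1.1.** a) *For $I_\nu=I_\nu(\cdot;u)$,*
$$XI_\kappa=X(\rho(u)+\kappa)I_\kappa+\sum_{\nu:\,\kappa\nearrow\nu}\varphi_{\nu\kappa}I_\nu.$$

b) *For $I_\nu=I_\nu(\cdot;a_1)$,*
$$L(\mathbf a)I_\nu=E_\nu I_\nu+\sum_{\kappa\nearrow\nu}\gamma_{\nu\kappa}\prod_{p=2}^4(a_1+a_p+c_{\nu\kappa})\,I_\kappa,$$
*where $\gamma_{\nu\kappa}$ is a polynomial in $a_1$ that does not depend on $a_2,a_3,a_4$.*

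*Proof.* We may take $u$ and $a_1$ generic.

a) The difference of the two sides has degree $\le|\kappa|$ and vanishes at the nodes with $|\mu|\le|\kappa|$.

b) The coefficient $V_{\pm j}$ vanishes at $\rho(a_1)+\mu$ whenever $\mu\pm\epsilon_j$ is not a partition. Hence $(L-E_\nu)I_\nu$, which has degree $<|\nu|$, vanishes at all nodes with $|\mu|<|\nu|$ except the $\kappa\nearrow\nu$. At $\kappa=\nu-\epsilon_i$ it equals $V_i(\rho(a_1)+\kappa)I_\nu(\rho(a_1)+\nu)$, and the dependence on $a_2,a_3,a_4$ is as stated. Finally, the matrix of $L$ in the basis $I_\nu$ is polynomial in $\mathbf a$, so $\gamma_{\nu\kappa}$ is a polynomial. $\square$

Consequently $P_\lambda=\sum_{\kappa\subset\lambda}x_\kappa I_\kappa$, where $x_\lambda=1$ and
$$(E_\lambda-E_\kappa)x_\kappa=\sum_{\nu:\,\kappa\nearrow\nu}x_\nu\gamma_{\nu\kappa}\prod_{p=2}^4(a_1+a_p+c_{\nu\kappa}).\tag{1.7}$$
Here $E_\lambda-E_\kappa$ is a sum of terms $2c+\sigma$ with $0\le c\le\lambda_1-1+t(n-1)$. So $P_\lambda$ is regular in $\mathbf a$ if $\operatorname{Re}\sigma>0$, and also if $2\lambda_1<\operatorname{Re}B(\mathbf a)$. In the latter case $H_\lambda/H_0$ is regular too, since its denominators have negative real parts.

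**1.5. Continuous dual Hahn polynomials.** By (1.7), the limit $S_\nu=\lim_{a_4\to\infty}P_\nu$ exists and is polynomial in $\mathbf a^\circ$. Moreover,
$$S_\nu=I_\nu+\sum_{\kappa\nearrow\nu}\gamma_{\nu\kappa}(a_1+a_2+c_{\nu\kappa})(a_1+a_3+c_{\nu\kappa})I_\kappa+\text{lower degree}.\tag{1.8}$$
Divide (1.5) by $\Gamma(a_4)^{2n}$ and let $a_4\to+\infty$. Since $|\Gamma(a_4+is)|\le\Gamma(a_4)$, dominated convergence gives
$$\int_{i\mathbb R^n}S_\lambda S_\mu\,\Delta(z;\mathbf a^\circ)\,d_nz=\delta_{\lambda\mu}h_\lambda.\tag{1.9}$$

## §2. The measure for a negative parameter

**2.1. Strings.** An admissible list $\mathbf c$ has at most one entry $u$ with non-positive real part, and this entry is real. A *string* is a sequence $\zeta=(\zeta_1,\dots,\zeta_r)$, $0\le r\le n$, of negative numbers such that
$$\zeta_k=\zeta_{k-1}+t+m_k,\qquad m_k\in\mathbb Z_{\ge0},\qquad \zeta_0:=u-t.$$
Define
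$$\int f\,dM(\mathbf c)=\sum_{r=0}^n\sum_\zeta\mathfrak m(\zeta)\int_{i\mathbb R^{n-r}}f(\zeta,z)\,\Delta(z;\mathbf c)\prod_{k,j}\frac{\Gamma(t\pm\zeta_k\pm z_j)}{\Gamma(\pm\zeta_k\pm z_j)}\,d_{n-r}z,\tag{2.1}$$
$$\mathfrak m(\zeta)=\prod_{k=1}^r\left[\frac{\prod_{c_p\ne u}\Gamma(c_p\pm\zeta_k)}{\Gamma(-2\zeta_k)}\prod_{j<k}\frac{\Gamma(t-\zeta_j\pm\zeta_k)}{\Gamma(-\zeta_j\pm\zeta_k)}\prod_{j\le k}\frac1{(1-\zeta_j\pm\zeta_k)_{m_j}}\right].\tag{2.2}$$
In (2.2) all arguments are positive or occur in conjugate pairs with positive real part. So $\mathfrak m(\zeta)>0$, and the measure is positive.

If $a_4>0$, then $M=gM^\circ$, and $g$ is positive and bounded on the support.

**Proposition 2.1.** *For all admissible lists, (1.5) and (1.9) hold with the measures $M$ and $M^\circ$.*

*Proof.* Let $b>0$ be the least real part of the entries other than $u$, and let $f\in\mathcal P$. By §1, the integral $F(u)=\int f\Delta\,d_nz$ continues holomorphically from $\operatorname{Re}u>0$ to $\operatorname{Re}u>-b$. It suffices to show that $F(u)$ equals (2.1) for $-b<u\le0$.

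Suppose first that $\operatorname{Im}u>\theta>0$. For $0\le v<b$ consider the curves
$$C_v=\{iy-v\phi(y):y\in\mathbb R\},\qquad \phi(y)=\max(-1,\min(1,y/\theta)).$$
We have $C_v=-C_v$, and $C_v$ meets each horizontal line once. Hence, if $v$ is changed by less than $t$, the variables can be moved one at a time without meeting poles of $\Gamma(t\pm z_j\pm z_k)$. Poles due to the other parameters are never met, and the integrand decays exponentially. Therefore $F(u)=\int_{C_v^n}f\Delta\,d_nz$ for $\operatorname{Re}u>-v$.

Assume $\operatorname{Re}u\notin-\mathbb Z_{\ge0}-t\mathbb Z_{\ge0}$, and decrease $v$ to $0$ in small steps. Consider a term in which residues have already been taken at $\zeta_1,\dots,\zeta_r$. Each remaining variable carries the factor $\omega(z)\omega(-z)$, where
$$\omega(z)=\Gamma(u-z)\prod_{k=1}^r\frac{\Gamma(t\pm(\zeta_k-z))}{\Gamma(\pm(\zeta_k-z))}=\Gamma(t+\zeta_r-z)\prod_{k=1}^r\frac{\Gamma(t-\zeta_k+z)}{(\zeta_k-m_k-z)_{m_k}\,\Gamma(z-\zeta_k)}.\tag{2.3}$$
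All poles of $\omega$ lie on the line $\operatorname{Im}z=\operatorname{Im}u$. On this line the contour is already to the right of $\zeta_r$ and keeps moving to the right. So it meets only the simple poles $\zeta_{r+1}=\zeta_r+t+m$, together with their mirror images.

Simultaneous residues in two variables vanish because of the factor $1/\Gamma(\pm z_j\pm z_k)$. The $2(n-r)$ single residues are equal. They turn $d_{n-r}z$ into $d_{n-r-1}z$ and contribute the factor
$$-\operatorname*{Res}_{z=\zeta_{r+1}}\frac{\omega(z)\omega(-z)\prod_{c_p\ne u}\Gamma(c_p\pm z)}{\Gamma(\pm2z)}.$$
By (2.3) and $(x-m)_m=(-1)^m(1-x)_m$, this is the bracket of (2.2) with $k=r+1$. Each string with $\operatorname{Re}\zeta_r<0$ arises once, and at $v=0$ we obtain (2.1).

By (2.3), we may now let $\operatorname{Im}u\to0$. An excluded real value of $u$ is approached from the right, so that the set of strings stays constant. The only factor that can become singular on $i\mathbb R$ is $\Gamma(t+\zeta_r\pm z)$, at $z=0$. Its quotient by $\Gamma(\pm2z)$ stays bounded there, so dominated convergence applies. $\square$

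**2.2. Density of polynomials.**

**Lemma 2.2.** *For each real $p\in\mathcal P$, the space $\mathcal P$ is dense in $L^2((1+p^2)M(\mathbf c))$.*

*Proof.* On the support, the $z_j^2$ are real and less than some $R$. Put $y_j^2=R-z_j^2$ and lift the measure to a $W$-invariant measure on $\mathbb R^n$. By the Stirling formula it has an exponential moment, so polynomials in $y$ are dense in its $L^2$. Now average over $W$. $\square$

## §3. The transform on polynomials

In 3.1–3.3 we assume $a_1,a_2,a_3>0$ and write $(f,q)=\int fq\,dM^\circ$. The resulting operator identities are polynomial in $\mathbf a$, so they hold for all parameters.

**3.1. Transposition.** The identity $g(z+\epsilon_j)/g(z)=(a_4+z_j)/(a_4-z_j-1)$ gives
$$Z_r=\sum_m(-1)^{|m|}U_{r,m}(z;\mathbf a')V_m(z;\mathbf a)T^m,\qquad |m|=\sum|m_j|.\tag{3.1}$$

**Lemma 3.1.** *For $f,q\in\mathcal P$ and any $a_4$, we have $Z_rq\in L^2(M^\circ)$ and $(D_r(\mathbf a')f,q)=(f,Z_rq)$. Moreover,*
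$$Z_1=-L(\mathbf a)-X+\mathrm{const}.\tag{3.2}$$

*Proof.* The rational function $Z_rq$ is $W$-invariant and has at most simple poles. So it has no poles on the mirrors of $W$. The other denominators have modulus $\ge1$ on $i\mathbb R^n$, which proves the first claim.

The product $V_m(z;\mathbf a^\circ)\Delta(z;\mathbf a^\circ)$ is obtained from $\Delta$ by replacing each linear form $x(z)$ under a $\Gamma$-sign by $x(z)+\max(x(m),0)$. Hence it is invariant under $(z,m)\mapsto(z+m,-m)$, and it is regular for $\operatorname{Re}z=-sm$, $0\le s\le1$. It decays exponentially, and its zeros cancel the poles of $U_{r,m}$ on these contours.

So in the $m$-th term of $(D_r(\mathbf a')f,q)$ we may replace $z$ by $z-m$. The remaining factors $1-a_4+m_jz_j$ of $V_m(z;\mathbf a')$ become $-(a_4-m_jz_j)$. We get the term of $(f,Z_rq)$ with index $-m$.

By (3.1), $Z_1=-L(\mathbf a)-\Sigma+\mathrm{const}$, where
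$$\Sigma=\sum_{j,\pm}\bigl(V_{\pm j}(z;\mathbf a)+V_{\pm j}(z;\mathbf a')\bigr).$$
Now $t\Sigma$ is the sum of the residues at $y=\pm z_j$ of the function
$$\frac{(a_1+y)(a_2+y)(a_3+y)}{2y+t}\prod_k\frac{(y+t)^2-z_k^2}{y^2-z_k^2}.$$
Its residue at $y=-t/2$ does not depend on $z$. The coefficient of $y^{-1}$ at infinity is $tX+\mathrm{const}$. This proves (3.2). $\square$

**3.2. The basis $S_\nu$.** Put $\pi(c)=\prod_{p<q\le3}(a_p+a_q+c)$.

**Lemma 3.2.** *The numbers $\gamma_{\nu\kappa}$ do not depend on $a_1$, and*
$$L(\mathbf a)S_\nu=E_\nu S_\nu-\sum_{\kappa\nearrow\nu}\gamma_{\nu\kappa}\pi(c_{\nu\kappa})S_\kappa,\tag{3.3}$$
$$Z_1S_\kappa=X(\rho(\alpha)+\kappa)S_\kappa-\sum_{\nu:\,\kappa\nearrow\nu}\varphi_{\nu\kappa}S_\nu.\tag{3.4}$$

*Proof.* Apply Lemma 3.1 with $a_4$ replaced by $1-a_4$. It shows that the transpose of $L(\mathbf a)$ is $-L(\mathbf a')-X+\mathrm{const}$. So for $|\kappa|<|\nu|$ we have $(LS_\nu,S_\kappa)=-(S_\nu,XS_\kappa)$, and (1.1) gives
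$$LS_\nu=E_\nu S_\nu-\sum_{\kappa\nearrow\nu}\varphi_{\nu\kappa}\frac{h_\nu}{h_\kappa}S_\kappa.\tag{3.5}$$
Transposing (3.5) for the parameters $\mathbf a'$ yields (3.4).

On the other hand, apply Lemma 1.1.b to (1.8). With $c=c_{\nu\kappa}$, the coefficient of $S_\kappa$ in $LS_\nu$ equals
$$\gamma_{\nu\kappa}(a_1+a_2+c)(a_1+a_3+c)\bigl[(a_1+a_4+c)-(2c+\sigma)\bigr]=-\gamma_{\nu\kappa}\pi(c).$$
This gives (3.3). By (1.4), $h_\nu/h_\kappa$ is $\pi(c)$ times a number independent of $\mathbf a$. Comparison with (3.5) shows that $\gamma_{\nu\kappa}$ is independent of $\mathbf a$. $\square$

**3.3. Intertwining.** Define a linear bijection of $\mathcal P$ by
$$\mathcal FS_\nu=(-1)^{|\nu|}I_\nu(\cdot;\alpha).$$
Both $\mathcal F$ and $\mathcal F^{-1}$ are polynomial in $\mathbf a$.

**Proposition 3.3.** *We have $\mathcal FP_\lambda(\cdot;\mathbf a)=(-1)^{|\lambda|}P_\lambda(\cdot;\mathbf a^*)$ and $Z_r=\mathcal F^{-1}e_r\mathcal F$ on $\mathcal P$.*

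*Proof.* We may take the parameters generic. The three sums $a_4^*+a_p^*$, $p\le3$, are the three sums $a_p+a_q$, $p<q\le3$.

Apply Lemma 1.1.b to $\mathbf a^*$, with $a_4^*$ in the role of the first parameter, and compare with (3.3). Since $\gamma_{\nu\kappa}$ is constant, we get $\mathcal FL(\mathbf a)=L(\mathbf a^*)\mathcal F$. The map $\mathcal F$ multiplies a top part of degree $k$ by $(-1)^k$, so the first claim follows.

Similarly, (3.4) and Lemma 1.1.a give $\mathcal FZ_1=X\mathcal F$.

Let $\xi_\mu=\rho(\alpha)+\mu$, and let $\Psi_\mu$ be the right-hand side of (0.2) at $\xi=\xi_\mu$. It is a finite sum, and $(f,\Psi_\mu)=\mathcal Ff(\xi_\mu)$ for $f\in\mathcal P$. Hence
$$(f,D_1(\mathbf a')\Psi_\mu)=(Z_1f,\Psi_\mu)=X(\xi_\mu)(f,\Psi_\mu).$$
So $\Psi_\mu$ is an eigenvector of $L(\mathbf a')$, and its top part identifies it:
$$\Psi_\mu=(-1)^{|\mu|}\,h_\mu^{-1}I_\mu(\xi_\mu;\alpha)\,P_\mu(\cdot;\mathbf a').\tag{3.6}$$
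By (1.3), for every $r$ and $q\in\mathcal P$,
$$(Z_rq,\Psi_\mu)=e_r(\xi_\mu)\,\mathcal Fq(\xi_\mu)=(\mathcal F^{-1}e_r\mathcal Fq,\Psi_\mu).$$
The $\Psi_\mu$ span $\mathcal P$, which is dense in $L^2(M^\circ)$. Thus $Z_rq=\mathcal F^{-1}e_r\mathcal Fq$. $\square$

**3.4. Proof of Theorem A.a.** Let $\mathbf a$ be admissible. By Proposition 2.1 and Lemma 2.2, $\mathcal F$ maps an orthogonal basis of $L^2(M)$ onto an orthogonal basis of $L^2(M^*)$. The norms agree because $H_\lambda(\mathbf a)=H_\lambda(\mathbf a^*)$. By Lemma 2.2, multiplication by $e_r$ is essentially self-adjoint on $\mathcal P\subset L^2(M^*)$. Proposition 3.3 finishes the proof. $\square$

Note that $\mathcal F$ commutes with complex conjugation and is symmetric in $\mathbf a$. Its inverse is the transform attached to $\mathbf a^*$.

## §4. The kernel

**4.1. Convergence of (0.2).**

**Lemma 4.1.** *Let $\mathbf a$ be admissible and $a_4>0$. For $\xi$ in a compact subset of $\mathbb C^n$,*
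$$\frac{|I_\nu(\xi;\alpha)|^2}{h_\nu}\le C\prod_{i=1}^n(1+\nu_i)^{-1-2a_4-2t(i-1)}.$$

*Proof.* Put $Q(y)=\sum_T\psi_T\prod_\square\bigl(y+c(\square)+2t(n-T(\square))\bigr)$. By (1.2),
$$I_\nu(\rho(x);u)=Q(x+u)\prod_\square(x-u-c(\square)).$$
By $W$-invariance, this is unchanged under $x\mapsto-x-t(n-1)$. For generic $u$ this determines all roots of $Q$, and we get
$$Q(y)=J_\nu(1^n)\prod_\square\bigl(y+c(\square)+t(n-1)\bigr).\tag{4.1}$$

Take $y=tn$, so that all factors in the definition of $Q(y)$ are positive. Fix a tableau and a box $(i,j)$. The modulus of the corresponding factor of $I_\nu(\xi;\alpha)$ is at most
$$1+2(\alpha-y)/j+C/j^2$$
times the corresponding factor of $Q(y)$, uniformly in the tableau. Hence
$$|I_\nu(\xi;\alpha)|\le C\,Q(y)\prod_i(1+\nu_i)^{2(\alpha-y)}.$$
By (1.1), $J_\nu(1^n)\le C\prod(1+\nu_i)^{t(n-i)}$. Together with (4.1) this gives
$$|I_\nu(\xi;\alpha)|\le C\prod_i\nu_i!^2\,(1+\nu_i)^{2\alpha-2+t(2n-3i+1)}.$$

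The first product in (1.4) lies between two positive constants. Therefore
$$h_\nu\ge C^{-1}\prod_i\nu_i!^4\,(1+\nu_i)^{2(a_1+a_2+a_3)-3+4t(n-i)}.$$
It remains to use $2\alpha=a_1+a_2+a_3-a_4$. $\square$

Thus the right-hand side $\Psi(z,\xi)$ of (0.2) is an entire function of $\xi$ with values in $L^2(M^\circ)$. For $f\in\mathcal P$ and all $\xi$,
$$\mathcal Ff(\xi)=\int f(z)\Psi(z,\xi)\,dM^\circ(z).\tag{4.2}$$
The embedding $L^2(M^\circ)\subset L^2(M)$ is continuous. So, by density, (4.2) holds $M^*$-almost everywhere for each $f\in L^2(M^\circ)$.

**4.2. Analyticity and duality.** An admissible quadruple has a positive entry, and we label it $a_4$. Then $K=\Psi/g$ is a kernel of $\mathcal F$ on compactly supported functions. It is entire in $\xi$ with values in $L^2_{\rm loc}(M)$.

The same construction for $\mathbf a^*$, with its own labelling, gives a kernel $K^*(z,\xi)$ of $\mathcal F^{-1}$. It is entire in $z$ with values in $L^2_{\rm loc}(M^*)$. Since $\mathcal F$ is real and unitary, $K=K^*$ almost everywhere for $M\times M^*$.

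We now use S. Bernstein's argument for separately analytic functions. Take a closed cube $\Omega$ inside an open Weyl chamber of $i\mathbb R^n$. On it, $M$ and $M^*$ have positive continuous densities. Expand $K=K^*$ on $\Omega\times\Omega$ in products of orthonormal Legendre polynomials, with coefficients $k_{\mathbf p\mathbf q}$.

Approximation by Taylor polynomials in $\xi$ gives $|k_{\mathbf p\mathbf q}|\le C_RR^{-|\mathbf q|}$ for every $R>1$. The same argument in $z$ gives $|k_{\mathbf p\mathbf q}|\le C_RR^{-|\mathbf p|}$. Hence
$$|k_{\mathbf p\mathbf q}|\le C_RR^{-(|\mathbf p|+|\mathbf q|)/2}.$$
Legendre polynomials grow at most geometrically on compact sets. So the expansion converges to an entire function $\Phi$.

By the identity theorem, $\Phi(z,\cdot)=K^*(z,\cdot)$ in $L^2(\Omega)$ for every $z$. In particular $\Phi$ is $W$-invariant in $z$, and $\Phi=K$ almost everywhere on $\operatorname{supp}M\times\Omega$. The identity theorem in $\xi$ now gives $\Phi(\cdot,\xi)=K(\cdot,\xi)$ in $L^2_{\rm loc}(M)$ for every $\xi$. The same holds with the two sides interchanged.

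This proves the existence of $\Phi$, the duality, and (0.2). Uniqueness is clear, and it implies the symmetry in $\mathbf a$.

**4.3. Difference equations.** Let $Z_r^*$ be the operators attached to $\mathbf a^*$. Proposition 3.3 for $\mathbf a^*$ gives $Z_r^*\mathcal Ff=\mathcal F(e_rf)$ for $f\in\mathcal P$. Fix $\xi$ outside the poles of the coefficients of $Z_r^*$. By (4.2), the function
$$Z^*_{r,\xi}\Psi(z,\xi)-e_r(z)\Psi(z,\xi)\ \in\ L^2\bigl((1+e_r^2)^{-1}M^\circ\bigr)$$
has zero $M^\circ$-integral against every $f\in\mathcal P$. By Lemma 2.2 it vanishes. So $Z^*_{r,\xi}\Phi=e_r(z)\Phi$, and duality gives the equations in $z$. Theorem A is proved. $\square$

## §5. Finite orthogonal systems

**5.1. The discrete spectrum.** The map $f\mapsto f/g$ is unitary from $L^2(N)$ onto $L^2(M)$, and it takes $D_r(\mathbf a')$ to $Z_r$. This proves the first assertion of Theorem B.

Let $B>0$. Since $B=-2\alpha-2t(n-1)$, the negative entry of $\mathbf a^*$ is $\alpha$. The atoms of $M^*$ are the strings of length $n$. Up to order, these are the points $\xi_\mu=\rho(\alpha)+\mu$ with $2\mu_1<B$.

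On all other strata the level sets of $X$ have measure zero. Hence the eigenvectors of the closure of $D_1(\mathbf a')$ span the preimage of the space of functions supported on the atoms.

The preimage in $L^2(N)$ of the indicator of $\xi_\mu$ is
$$\mathfrak m(\xi_\mu)\,g\,\Phi(\cdot,\xi_\mu)=\mathfrak m(\xi_\mu)\Psi_\mu.$$
Formula (3.6) extends to our parameters by continuity, so this is a nonzero multiple of $P_\mu(\cdot;\mathbf a')$. This proves c) and the orthogonality in b). It also gives
$$\int\Psi_\mu^2\,dN=1/\mathfrak m(\xi_\mu).\tag{5.1}$$

**5.2. The beta-integral.** Take $\mu=0$, so that $\Psi_0=1/h_0$ and $\zeta_k=\alpha+(k-1)t$. In (2.2) the products over $j<k$ telescope:
$$\frac1{\Gamma(-2\zeta_k)}\prod_{j<k}\frac{\Gamma(t-\zeta_j\pm\zeta_k)}{\Gamma(-\zeta_j\pm\zeta_k)}=\frac{\Gamma(kt)\,\Gamma(-2\alpha-(k-2)t)}{\Gamma(t)\,\Gamma(-2\alpha-(2k-3)t)\,\Gamma(-2\alpha-(2k-2)t)}.$$
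Using $a_p^*-\alpha=a_4-a_p$, we obtain
$$h_0=\prod_{k=0}^{n-1}\frac{\Gamma((k+1)t)}{\Gamma(t)}\prod_{p<q\le3}\Gamma(a_p+a_q+kt),\qquad \mathfrak m(\xi_0)=h_0\prod_{k=0}^{n-1}\frac{\prod_{p\le3}\Gamma(a_4-a_p-kt)}{\Gamma(B+kt)}.$$
By (5.1), $\int dN=h_0^2/\mathfrak m(\xi_0)$, which is (0.3).

**5.3. Range and norms.** By the Stirling formula, on each stratum the density of $N$ is
$$O\Bigl(\prod_j(1+|z_j|)^{-2\operatorname{Re}B-1}\Bigr),$$
locally uniformly in complex $a_4$. For real $a_4$ and generic fixed $z_2,\dots,z_n$, the density on $i\mathbb R^n$ has exact order $|z_1|^{-2B-1}$.

Hence $f\in\mathcal P$ lies in $L^2(N)$ if and only if its degree in $z_1^2$ is less than $B/2$. By triangularity, these $f$ are spanned by the $P_\mu$ with $2\mu_1<B$.

Fix $f\in\mathcal P$. For large $a_4$, the orthogonality of 5.1 gives $\int f\,dN=\ell_{\mathbf a'}(f)\int dN$. By (1.6), this proves (0.4) for large $a_4$. Both sides of (0.4) are holomorphic in $a_4$ for $\operatorname{Re}B>2\max(\lambda_1,\mu_1)$, so it holds in the whole range. Theorem B is proved. $\square$

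**5.4. Dougall and Askey weights.** We prove Theorem C. In the tube, the reflection and Stirling formulas give
$$|w(z)|\le C\prod_j(1+|z_j|)^{-2\operatorname{Re}B(\mathbf b)-1},$$
locally uniformly in $\mathbf b$. So both sides of the theorem are holomorphic in the stated half-space. We may therefore take $\mathbf b$ generic and $\operatorname{Re}B(\mathbf b)$ large.

The functional equation of $\Gamma$ gives
$$w(z+\epsilon_j)V_{-j}(z+\epsilon_j;\mathbf b)=w(z)V_j(z;\mathbf b).$$
Hence for $f\in\mathcal P$,
$$w\,L(\mathbf b)f=\sum_j\bigl(G_j(z)-G_j(z-\epsilon_j)\bigr),\qquad G_j=wV_j\cdot(T^{\epsilon_j}f-f).$$
Each $G_j$ is entire: the last factor vanishes at $2z_j+1=0$, and $w$ cancels the other denominators. It is $\tau$-integrable when $\operatorname{Re}B(\mathbf b)$ is large.

Since $\tau$ is periodic, $\int wLf\,d\tau=0$. So $\int P_\nu w\,d\tau=0$ for each $\nu\ne0$ occurring in the expansion of $P_\lambda P_\mu$. Now (1.6) completes the proof. $\square$

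*Remark.* Two questions are left open. For two non-real conjugate pairs of parameters, Theorem A.a holds with the same proof, but we have not constructed the kernel; this case does not arise for the weight (0.1). For the weights of Theorem C we prove the finite orthogonality only, not a spectral decomposition.
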